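\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{{\large \textbf{Amenable actions of complex hyperbolic lattices\\ and of finite index subgroups}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\core}{\mathrm{core}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\begin{document}
\maketitle

\begin{abstract}
We prove that the Picard modular group $\PU(2,1;\Z[i])$ acts faithfully, transitively and amenably on a countable set, which answers a question of Glasner and Monod about lattices in $\SU(n,1)$. The same holds for all commensurable lattices and for all braid groups. We also construct a finitely presented group which has such an action while one of its subgroups of index two has none. This settles the finite index problem for this class of groups.
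\end{abstract}

\section{Introduction}

Let a group $G$ act on a set $X$. The action is called \textit{amenable} when $X$ carries a $G$-invariant mean, that is, an invariant finitely additive probability measure defined on all subsets of $X$.

The notion is due to von Neumann \cite{vN}, and Greenleaf \cite{Green} asked how far the existence of such an action constrains the group. Van Douwen \cite{vD} showed that a non-abelian free group has an amenable action which is both faithful and transitive. Glasner and Monod \cite{GM} then introduced the class $\A$ of countably infinite groups having a faithful, transitive, amenable action. They determined which free products belong to it, and observed that Kazhdan groups do not. Moon \cite{Moon1} proved that $\A$ contains the doubles of $\mathbb{F}_2$ over cyclic subgroups and the surface groups. More groups acting on trees were treated in \cite{Moon2,Fima}, and Azuelos and Gaboriau \cite{AG} proved that infinite virtually compact special groups are in $\A$.

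We address two problems that these works leave open. The first closes the paper of Glasner and Monod \cite[4.I]{GM}, who ask whether lattices in $\mathrm{SO}(n,1)$ or $\SU(n,1)$ have interesting amenable actions. The results just quoted cover the lattices of $\SU(1,1)$ and many lattices of $\mathrm{SO}(n,1)$. For $n\geq 2$, some lattices of $\SU(n,1)$ map onto $\Z$ or onto Fuchsian groups \cite{Der}. Dey and Liu \cite{DL} used maps of the latter kind to find subgroups of almost maximal critical exponent. Amenable actions can be pulled back along these maps, but they have infinite kernel. To our knowledge, no lattice of $\SU(n,1)$ with $n\geq2$ was known to be in $\A$. Our main result provides such lattices (see Theorem \ref{lattices}):

\bigskip
\noindent\textbf{Theorem.} The group $\PU(2,1;\Z[i])$ belongs to $\A$, and so does every lattice commensurable with it.
\bigskip

These lattices contain Heisenberg groups, so they are not virtually special. We use their description by Deligne and Mostow \cite{DM}, which gives a homomorphism onto a product of two triangle groups. Its kernel is generated by involutions, attached to an infinite family of curves in a product of two hyperbolic planes. The key point is that each non-trivial element of this kernel survives when all but finitely many of the curves are erased. We prove this with CAT(0) branched covers, in the spirit of Gromov \cite{Gro}, Charney and Davis \cite{CD}, and Panov and Petrunin \cite{PP}. The difficulty is that erasing curves can destroy non-positive curvature, so the remaining curves have to be chosen with care. Our argument does not reach cocompact lattices, or dimensions $n\geq3$.

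A simpler form of the same method gives the following (see Theorem \ref{braids}):

\bigskip
\noindent\textbf{Theorem.} The braid groups $B_n$ and the pure braid groups $PB_n$ belong to $\A$ for all $n\geq2$.
\bigskip

The second problem is whether $\A$ is closed under passing to finite index subgroups. It is stated as open in \cite{Moon1}, where it is solved positively for the doubles mentioned above, and again in \cite{AD}. The answer is negative, even for finitely presented groups (see Theorem \ref{index}):

\bigskip
\noindent\textbf{Theorem.} There is a finitely presented group in $\A$ with a subgroup of index two which is not in $\A$.
\bigskip

In particular, membership in $\A$ is invariant neither under commensurability nor under quasi-isometry.

\section{Co-amenable subgroups}

A subgroup $H<G$ is \textit{co-amenable} if the action of $G$ on $G/H$ is amenable. The kernel of this action is $\core(H)$, the intersection of the conjugates of $H$. Thus a countably infinite group is in $\A$ exactly when it has a co-amenable subgroup with trivial core. A group with a finite index subgroup in $\A$ is itself in $\A$ \cite[Theorem 1.7]{GM}.

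We need three elementary lemmas. The first is the argument of Monod and Popa \cite{MP}.

\begin{lem}\label{coam}
Let $G_0$ be a normal subgroup of a countable group $G$, with $G/G_0$ amenable. If every finite subset of $G_0$ lies in a conjugate of $H<G$, then $H$ is co-amenable in $G$.
\end{lem}

\begin{proof}
Exhaust $G_0$ by increasing finite sets, and pick for each of them a point of $G/H$ that it fixes. Any accumulation point of the corresponding Dirac masses is a $G_0$-invariant mean. The amenable group $G/G_0$ acts on the non-empty compact convex set of such means, so it fixes one.
\end{proof}

\begin{lem}\label{down}
Let $G_1$ be a normal subgroup of finite index in $G\in\A$. If any two non-trivial normal subgroups of $G_1$ intersect non-trivially, then $G_1\in\A$.
\end{lem}

\begin{proof}
A faithful transitive amenable $G$-set splits into finitely many $G_1$-orbits, which $G$ permutes transitively. Each has positive mean, and hence is an amenable $G_1$-set. The kernels of $G_1$ on these orbits have trivial intersection, so one of them is trivial.
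\end{proof}

The last lemma is contained in \cite{GM}.

\begin{lem}\label{fix}
Let $S$ be an infinite simple Kazhdan group, and let $G$ act amenably on $X$. Then any finitely many subgroups of $G$ isomorphic to $S$ have a common fixed point.
\end{lem}

\begin{proof}
An amenable action of a Kazhdan group has a finite orbit, and a finite orbit of $S$ is a point. So the set of points not fixed by a given copy of $S$ has mean zero. Finitely many such sets cannot cover $X$.
\end{proof}

\section{Construction of an action of the Picard group}\label{picard}

Let $Q$ be the complement in $\PP^1\times\PP^1$ of the diagonal and of the six lines on which one coordinate equals $0$, $1$ or $\infty$. Let $\Gamma$ be the quotient of $\pi_1(Q)$ by the fourth powers of the meridians of the six lines and by the squares of the meridians of the diagonal.

\begin{thm}[Deligne--Mostow]\label{DM}
The group $\Gamma$ is isomorphic to a lattice of $\PU(2,1)$ commensurable with $\PU(2,1;\Z[i])$.
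\end{thm}

This is the case $\mu=(\frac12,\frac12,\frac12,\frac14,\frac14)$ of \cite[(10.19), (11.4) and \S12]{DM}. Indeed, the hypergeometric monodromy group with these weights is a lattice. The quotient of the ball by it is $\PP^1\times\PP^1$ minus $(0,0)$, $(1,1)$ and $(\infty,\infty)$. The quotient map is a covering over $Q$, and it ramifies with order $(1-\mu_j-\mu_k)^{-1}$ along the curve where the $j$-th and $k$-th points collide. As the ball is simply connected, this gives the above presentation. Finally, the monodromy preserves a Hermitian form of signature $(2,1)$ over $\Z[i]$, and all such forms are similar over $\mathbb{Q}(i)$.

\medskip

We shall work with two coverings of $Q$. Let $\bar T$ be the group of maps $z\mapsto i^kz+b$ of $\C$, with $k\in\Z$ and $b\in\Z[i]$. We identify $\bar T\backslash\C$ with $\PP^1$ so that the branch points $0,1,\infty$ have orders $4,4,2$. Let $T$ be the $(4,4,4)$ triangle group acting on the hyperbolic plane $\HH$, with $T\backslash\HH=\PP^1$ branched over the same three points. The map $\HH\to\PP^1$ factors through a holomorphic map
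$$f:\HH\to\C,$$
which is equivariant for an epimorphism $T\to\bar T$, $g\mapsto\bar g$. The local degree of $f$ is two at the points over $\infty$, and one elsewhere.

Let $W\subset\C^2$ be the preimage of $Q$, and let $\widetilde W$ be its preimage in $Y=\HH\times\HH$. These are regular coverings of $Q$, with groups $\bar T\times\bar T$ and $T\times T$. They define normal subgroups
$$\Gamma_0=\ker(\Gamma\to\bar T\times\bar T),\qquad N=\ker(\Gamma\to T\times T),$$
which are the images of $\pi_1(W)$ and $\pi_1(\widetilde W)$ in $\Gamma$.

The preimage in $Y$ of the diagonal is the union of the locally finite family of curves
$$D_g=\{(x,gx)\mid x\in\HH\},\qquad g\in T.$$
For $I\subset T$, put $D_I=\bigcup_{g\in I}D_g$ and
$$N_I=\pi_1(Y\setminus D_I)\big/\langle\!\langle\text{squares of meridians}\rangle\!\rangle .$$
The conjugates of the defining relators of $\Gamma$ lift to $\widetilde W$. They become the meridians of the removed curves $\{p\}\times\HH$ and $\HH\times\{p\}$, and the squares of the meridians of the curves $D_g$. Hence $N=N_T$. For $J\subset I$, inclusion induces an epimorphism $N_I\to N_J$. In particular $N$ maps onto $N_{\{1\}}\simeq\Z/2\Z$, so it is not trivial.

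Consider the open sectors
$$C_1=\{0<\arg z<\pi/4\},\qquad C_2=\{\pi/4<\arg z<\pi/2\},$$
and put $C=C_1\times C_2$. The set $C\cap W$ is the complement in $C$ of a locally finite union of complex lines, so it is connected. We take the base point in it, and we define
$$H=\text{the image of }\pi_1(C\cap W)\text{ in }\Gamma .$$

\begin{prop}\label{Hcoam}
The subgroup $H$ is co-amenable in $\Gamma$.
\end{prop}

\begin{prop}\label{Hcore}
For every finite set $I\subset T$, the image of $\core(H)\cap N$ in $N_I$ is trivial.
\end{prop}

\begin{prop}\label{residual}
Every non-trivial element of $N$ has non-trivial image in $N_I$ for some finite set $I\subset T$.
\end{prop}

Together, these propositions give the action.

\begin{cor}\label{main}
The action of $\Gamma$ on $\Gamma/H$ is faithful, transitive and amenable.
\end{cor}

\begin{proof}
By the Borel density theorem, a non-trivial normal subgroup of a lattice in $\PU(2,1)$ is Zariski dense, so its centralizer is trivial. Propositions \ref{Hcore} and \ref{residual} give $\core(H)\cap N=1$. Therefore $\core(H)$ centralizes $N$, and is trivial. Amenability is Proposition \ref{Hcoam}.
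\end{proof}

\subsection{Proofs of Propositions \ref{Hcoam} and \ref{Hcore}}

Translation by $v\in\Z[i]^2$ is a deck transformation of $W\to Q$. So the loops of $(C+v)\cap W$, joined to the base point by any fixed path in $W$, form a conjugate $H_v$ of $H$ in $\Gamma$.

\begin{proof}[Proof of Proposition \ref{Hcoam}]
A finite subset of $\Gamma_0$ is represented by loops in a compact subset of $W$. This compact set lies in some $C+v$, so the finite subset lies in a conjugate of $H$. As $\Gamma/\Gamma_0$ is virtually abelian, Lemma \ref{coam} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Hcore}]
For $g\in I$ write $\bar g(z)=i^{k_g}z+b_g$. Choose $v_2\in\Z[i]$ such that $v_2-b_g\in C_2$ for all $g\in I$. Since $C_2$ is stable under addition and disjoint from every $i^kC_1$, we have
\begin{equation}\label{disjoint}
\bar g(C_1)\cap(C_2+v_2)=\emptyset\qquad\text{for all }g\in I.
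\end{equation}

Put $v=(0,v_2)$, and let $n\in\core(H)\cap N$. As $n\in H_v$, it is represented by a loop $\ell$ in $(C+v)\cap W$, joined to the base point by a path. As $n\in N$, the loop $\ell$ lifts to a closed loop $\tilde\ell$ in $\widetilde W$. This lift lies in $F_1\times F_2$, where $F_1$ is a component of $f^{-1}(C_1)$ and $F_2$ is a component of $f^{-1}(C_2+v_2)$.

The preimage of a sector under $f$ is the set where two harmonic functions are positive. By the minimum principle, it contains the interior of each of its Jordan curves. Hence $F_1$ and $F_2$ are simply connected. By \eqref{disjoint} and the equivariance of $f$, the product $F_1\times F_2$ does not meet $D_I$. So $\tilde\ell$ is null-homotopic in $Y\setminus D_I$, and $n$ is trivial in $N_I$.
\end{proof}

\subsection{Proof of Proposition \ref{residual}}

We shall let $N_I$ act on a branched cover $Y_I$ of $Y$, and show that $Y_I$ is CAT(0) for enough sets $I$. Our reference for metric geometry is \cite{BH}.

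\subsubsection{Admissible sets}

The curves through a point $(p,gp)$ of $Y$ are the $D_h$ with $h\in g\,\mathrm{Stab}_T(p)$. There are four of them if $p$ lies over $0$, $1$ or $\infty$, and one otherwise. Let $\R\subset T$ be the set of elements of order four which fix a point over $0$ or $1$.

\begin{defn}
A set $I\subset T$ is \textit{admissible} if, whenever $s\in\R$ and $h,hs\in I$, at least one of $hs^2$ and $hs^3$ belongs to $I$.
\end{defn}

The set $T$ itself is admissible.

\begin{lem}\label{closure}
Every finite set $I_0\subset T$ is contained in a finite admissible set.
\end{lem}

\begin{proof}
Call $g\in T$ \textit{even} or \textit{odd} according to the parity of $k$ in $\bar g(z)=i^kz+b$. Parity is a homomorphism, and the elements of $\R$ are odd. Let $A$ be the set of even elements of $I_0$. Form a graph on the odd elements of $T$ by joining $as$ to $as^{-1}$, for all $a\in A$ and $s\in\R$. Every vertex has degree at most $|A|$.

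Let $I$ be the union of $A$ and of the components of this graph which meet $I_0$. Suppose that $h,hs\in I$ with $s\in\R$. If $h$ is even, then $h\in A$, so $hs^{-1}\in I$. Otherwise $hs\in A$ and $h=(hs)s^{-1}$, so $hs^2\in I$. Thus $I$ is admissible, and it remains to prove that every component is finite.

View $T$ in $\mathrm{PSL}_2(\mathbb{R})$, and let $\|g\|$ be the Euclidean norm of either lift of $g$. Then $\|g\|^2=2\cosh d(o,go)$, where $o$ is the point $i$ of the upper half-plane. A lift of $s\in\R$ has trace $\pm\sqrt2$, so $s+s^{-1}=\pm\sqrt2\,\mathrm{Id}$. Consequently the norms of adjacent vertices differ by at most $\kappa=\sqrt2\max_{a\in A}\|a\|$.

An infinite component would contain an injective ray $b_0,b_1,\dots$, with $\|b_k\|\leq\|b_0\|+k\kappa$. For $k\geq1$ the vertex $b_k$ has two neighbours, so there are distinct $a,a'\in A$ with $a^{-1}b_k\in\R$ and $a'^{-1}b_k\in\R$. This is ruled out by the following claim.

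\smallskip
\noindent$\cdot$ \textbf{Claim.} For $a\neq a'$, the number of $b\in T$ such that $a^{-1}b\in\R$, $a'^{-1}b\in\R$ and $\|b\|\leq r$ is $O(\log r)$.
\smallskip

Put $s=a^{-1}b$ and $s'=a'^{-1}b$, and let $p$ and $p'$ be their fixed points. The element $c=ss'^{-1}=a^{-1}a'$ is non-trivial and does not depend on $b$. Since $s$ and $s'$ are rotations through right angles,
$$|\mathrm{tr}\,c|=|1\pm\cosh d(p,p')|.$$
Hence $d(p,p')$ is bounded independently of $b$, and so is
$$d(p,c^{-1}p)=d(p,s'p)\leq2d(p,p').$$
As $T$ is cocompact, $c$ is elliptic or hyperbolic. It follows that $p$ stays within a bounded distance of a fixed point or of a fixed geodesic.

On the other hand, the hyperbolic Pythagorean theorem gives $\cosh d(o,so)=\cosh^2d(o,p)$. Therefore
$$\sqrt2\cosh d(o,p)=\|s\|\leq\|a^{-1}\|\,r,$$
so $d(o,p)\leq\log r+O(1)$. The possible points $p$ form a uniformly discrete set, so there are $O(\log r)$ of them. Each determines at most two elements $b$.
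\end{proof}

\subsubsection{Branched covers of links}

We first record a property of CAT(1) spaces.

\begin{lem}\label{bigon}
In a CAT(1) space, two local geodesics with the same endpoints and of total length less than $2\pi$ coincide. In particular, a non-constant local geodesic from a point to itself has length at least $2\pi$.
\end{lem}

\begin{proof}
Let $l\leq l'$ be the lengths, with $l'>0$, and cut the second path at its midpoint. The three resulting paths are shorter than $\pi$, so they are geodesics. They form a triangle of perimeter less than $2\pi$ with angle $\pi$ at the midpoint. The comparison triangle then has the same angle, which forces $l=l'$. So both paths are the unique geodesic between two points at distance less than $\pi$.
\end{proof}

Let $Z$ be a Euclidean cone of angle $2\pi$ or $4\pi$. Angles between directions in $Z$ are truncated at $\pi$. Let $L$ be the link of the apex of $Z\times Z$. It is the spherical join of two circles, so it is CAT(1) and homeomorphic to the $3$-sphere.

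The graph of a rotation $\rho$ of $Z$ is convex in $Z\times Z$. It therefore cuts out a closed local geodesic $c_\rho\subset L$, which contains every geodesic shorter than $\pi$ between two of its points. Near $c_\rho$, the space $L$ is locally isometric to the round sphere.

Given distinct rotations $\rho_1,\dots,\rho_k$, write $c_j=c_{\rho_j}$. Let $L(\rho_1,\dots,\rho_k)$ be the regular branched cover of $L$ whose group is the quotient of $\pi_1(L\setminus\bigcup c_j)$ by the squares of the meridians. Linking numbers modulo two show that it branches with order exactly two along each $c_j$.

\begin{lem}\label{link}
Suppose that $\angle(\rho_ju,\rho_{j'}u)=\pi$ for all $j\neq j'$ and all directions $u$. Then $L'=L(\rho_1,\dots,\rho_k)$ is CAT(1).
\end{lem}

\begin{proof}
The circles $c_j$ are pairwise at distance at least $\pi/2$. Indeed, the distance $d$ between the directions $(u,\rho_ju)$ and $(v,\rho_{j'}v)$ satisfies
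$$2\cos d=\cos\angle(u,v)+\cos\angle(\rho_ju,\rho_{j'}v),$$
and for $j\neq j'$ these two angles add up to at least $\pi$, by the triangle inequality.

Let $E\subset L'$ be the preimage of $\bigcup c_j$. Off $E$, the map $L'\to L$ is a local isometry. Along $E$, the space $L'$ is locally a join of circles of lengths $2\pi$ and $4\pi$. So $L'$ is a locally CAT(1) piecewise spherical complex with finitely many shapes. By \cite[II.5.4]{BH}, it suffices to exclude a closed local geodesic $\gamma$ of length less than $2\pi$.

If $\gamma$ contains a segment of $E$, it stays in $E$. If $\gamma$ lies in $E$ or avoids $E$, it projects to a closed local geodesic of $L$, contrary to Lemma \ref{bigon}. So $\gamma$ meets $E$ at finitely many times, in points $x_1,\dots,x_m$ with $m\geq1$. The arc between two consecutive points projects to a local geodesic of $L$ whose interior avoids the circles. Its length is at least $\pi$ if its ends lie over the same circle, and at least $\pi/2$ otherwise. Lemma \ref{bigon} excludes $m=1$. Hence $m$ is $2$ or $3$, and the $x_j$ lie over distinct circles. This already proves the lemma for $k=1$.

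In general, say that $x_1$ lies over $c_1$. The covering $L'\to L$ factors through $L(\rho_1)$, which we have just shown to be CAT(1). The map $L'\to L(\rho_1)$ is a local isometry except over $c_2,\dots,c_k$. So the image of $\gamma$ in $L(\rho_1)$ is locally geodesic except at the images of $x_2,\dots,x_m$. If $m=2$, this contradicts Lemma \ref{bigon}. If $m=3$, the same lemma shows that the two arcs of $\gamma$ between $x_2$ and $x_3$ have the same image. But exactly one of them passes over $c_1$, a contradiction.
\end{proof}

\subsubsection{The spaces $Y_I$}

From now on, $\HH$ carries the flat metric pulled back by $f$, and $Y$ carries the product metric. The group $T$ acts isometrically on $\HH$. The cone angle is $4\pi$ at the points over $\infty$, and $2\pi$ elsewhere. A generator of the stabilizer of a point over $\infty$ rotates through $\pm\pi$, and an element of $\R$ rotates through $\pm\pi/2$.

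The surface $\HH$ is tiled by isosceles right triangles, and each $D_g$ meets a product of two tiles in a convex polytope. Subdividing these products, we obtain a $(T\times T)$-invariant Euclidean triangulation of $Y$, with finitely many shapes, in which every $D_g$ is a subcomplex.

For $I\subset T$, the regular covering of $Y\setminus D_I$ with group $N_I$ extends to a simplicial branched covering $Y_I\to Y$, its Fox completion \cite{Fox}. The simplices over a simplex $\tau$ correspond to the components of the preimage of $\mathrm{star}(\tau)\setminus D_I$, where the star is open. We lift the Euclidean structure to $Y_I$.

The complex $Y_I$ is simply connected. Indeed, the branch locus does not separate it locally, so every loop can be pushed off this locus. The fundamental group of the unbranched part is generated by lifts of squares of meridians, and these bound discs in $Y_I$.

For $y\in Y$, let $J=\{g\in I\mid y\in D_g\}$. The \textit{local group} at $y$ is the fundamental group of the complement of $D_J$ in a small conical neighbourhood of $y$, modulo the squares of meridians.

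\begin{lem}\label{local}
The local group at $y$ injects into $N_I$. Consequently, near a point over $y$, the branched covering $Y_I\to Y$ is the one associated with the local group, and it depends only on $J$.
\end{lem}

\begin{proof}
Identify both factors of $Y$ holomorphically with the unit disc, so that $y$ becomes the origin. Each $D_g$ with $g\in J$ becomes the graph of a rotation. Thus the pair $(Y,D_J)$ is an open cone with apex $y$, and the local group maps isomorphically onto $N_J$. This isomorphism factors through $N_I$.
\end{proof}

\begin{lem}\label{cat0}
If $I$ is admissible, then $Y_I$ is CAT(0).
\end{lem}

\begin{proof}
By \cite[II.5.2 and II.5.4]{BH}, it suffices to show that the link of each vertex is CAT(1). Consider a vertex over $y$, and let $J$ be as above. If $J$ is empty, the link is a join of two circles of length at least $2\pi$, which is CAT(1).

Otherwise $y=(p,gp)$ with $g\in J$. Using $g$, identify the tangent cone of $Y$ at $y$ with $Z\times Z$, where $Z$ is the tangent cone of $\HH$ at $p$. The curves through $y$ become the graphs of the elements of $\mathrm{Stab}_T(p)$. By Lemma \ref{local}, the link is $L(\rho_1,\dots,\rho_k)$, where the $\rho_j$ are the elements of $g^{-1}J$.

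If $k=1$, Lemma \ref{link} applies. It also applies if $p$ lies over $\infty$, since then $Z$ has angle $4\pi$ and the $\rho_j$ are distinct rotations through multiples of $\pi$.

There remains the case where $p$ lies over $0$ or $1$ and $k\geq2$. Then $Z\times Z=\C^2$, and the curves are among the four lines $w=i^jz$. By admissibility, they include two lines $w=\pm i^jz$, and these are orthogonal. Choose unitary coordinates $(z',w')$ in which these two lines are the axes and the other two are $w'=\pm z'$.

Our branched cover factors through the cover with group $(\Z/2\Z)^2$ branched along the axes. The latter is $Z'\times Z'$, where $Z'$ is the cone of angle $4\pi$. The preimage of the lines $w'=\pm z'$ consists of the graphs of the four rotations of $Z'$ through multiples of $\pi$. So the link is $L(\rho'_1,\dots,\rho'_l)$, formed with $Z'$ and with $l\in\{0,2,4\}$ of these rotations. Lemma \ref{link} applies again.
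\end{proof}

\subsubsection{End of the proof}

Let $n\in N\setminus\{1\}$, and let $\hat y\in Y_T$ be the base point, which lies off the branch locus. By Lemma \ref{cat0}, there is a non-constant geodesic $\gamma$ from $\hat y$ to $n\hat y$. Its projection to $Y$ is compact, so it meets only finitely many curves $D_g$. By Lemma \ref{closure}, their indices lie in a finite admissible set $I$.

The inclusion $Y\setminus D_T\subset Y\setminus D_I$ induces a map $Y_T\to Y_I$ over $Y$, equivariant for $N\to N_I$. By Lemma \ref{local}, this map is a local isometry at every point of $\gamma$. So the image of $\gamma$ is a non-constant local geodesic in the CAT(0) space $Y_I$, and its endpoints are distinct. Hence $n$ has non-trivial image in $N_I$. \qed

\section{Construction of a finite index subgroup outside $\A$}

Fix an infinite finitely presented simple Kazhdan group $S$; such groups exist by Caprace and R\'emy \cite{CR}. Let $\Delta<S\times S$ be the diagonal, and consider the finitely presented HNN extension
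$$\Lambda=\langle\, S\times S,\ \theta\mid \theta\delta\theta^{-1}=\delta\text{ for all }\delta\in\Delta\,\rangle .$$
Let $M=\Z[S]\oplus\Z[S]$, where $\Z[S]$ is the group ring, and let $V=M\otimes\Z[\frac12]$. The group $S\times S$ acts on $M$ by left multiplication in each coordinate. The automorphism $\theta(u,v)=(u+v,u)$ commutes with $\Delta$, so we obtain an action of $\Lambda$ on $M$ and on $V$. Let $t$ be a generator of an infinite cyclic group, acting on $V$ as multiplication by $2$, and put
$$P=V\rtimes(\Lambda\times\langle t\rangle).$$

Let $\chi:P\to\Z$ be the exponent of $t$. We define
$$K=\{(p_1,p_2,p_3)\in P^3\mid\chi(p_1)+\chi(p_2)+\chi(p_3)=0\},\qquad G=K\rtimes\langle\sigma\rangle,$$
where the involution $\sigma$ exchanges the first two coordinates. The definition of $K$ follows that of the Stallings--Bieri groups.

\begin{prop}\label{fp}
The groups $K$ and $G$ are finitely presented.
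\end{prop}

\begin{prop}\label{GinA}
The group $G$ belongs to $\A$.
\end{prop}

\begin{prop}\label{KnotinA}
No transitive amenable action of $K$ is faithful.
\end{prop}

\subsection{Proof of Proposition \ref{fp}}

We first show that $M\rtimes\Lambda$ is finitely presented. The device for deducing infinitely many commutation relations from a single one goes back to Baumslag \cite{Baum}. Let $B$ be obtained from $\Lambda$ by adding generators $a$, $b$ and the relations
$$[a,1\times S]=[b,S\times1]=[a,b]=1,\qquad\theta a\theta^{-1}=ab,\qquad\theta b\theta^{-1}=a .$$
As $S$ is finitely generated, $B$ is finitely presented. It maps onto $M\rtimes\Lambda$ by $a\mapsto(1,0)$ and $b\mapsto(0,1)$.

For $s\in S$, let $a_s$ and $b_s$ be the conjugates of $a$ and $b$ by $(s,s)$. Conjugating $[a,b]=1$ by $(s,s')$ gives $[a_s,b_{s'}]=1$ for all $s,s'$. Moreover $\theta a_s\theta^{-1}=a_sb_s$ and $\theta b_s\theta^{-1}=a_s$. Applying $\theta$ to $[a_s,b_{s'}]=1$, we get $[a_sb_s,a_{s'}]=1$, and hence $[a_s,a_{s'}]=1$. Applying $\theta^{-1}$ to this, we get $[b_s,b_{s'}]=1$.

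So the elements $a_s$ and $b_s$ generate an abelian subgroup of $B$. It is normal, with quotient $\Lambda$, and its generators map to a basis of $M$. Therefore $B\simeq M\rtimes\Lambda$.

The group $P$ is the ascending HNN extension of $B$ along $(m,\lambda)\mapsto(2m,\lambda)$, so it is finitely presented. A subgroup of a direct product of finitely many finitely presented groups is finitely presented if it projects onto the product of each pair of factors \cite[Theorem A]{BHMS}. This applies to $K<P^3$, and $G$ contains $K$ with index two. \qed

\subsection{Proof of Proposition \ref{GinA}}

Let $\Lambda_0$ be the kernel of the exponent of $\theta$ in $\Lambda$. It is the amalgamated free product over $\Delta$ of the groups $\theta^k(S\times S)\theta^{-k}$, $k\in\Z$. Let $\Lambda_+$ be generated by the factors with $k\geq0$, and put
$$P_+=M\rtimes\Lambda_+,\qquad P_0=V\rtimes\Lambda_0 .$$

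The core of $P_+$ in $P$ is trivial. Indeed, normal forms give $\bigcap_k\theta^k\Lambda_+\theta^{-k}=\Delta$, and $\Delta$ contains no non-trivial normal subgroup of $S\times S$. So the core lies in $M$. Being invariant under $t^{-1}$, it is a $2$-divisible subgroup of a free abelian group, hence trivial.

Let $H'=K\cap(P_+\times P\times P_+)$. The subgroup $P_0^3$ is normal in $G$, with virtually abelian quotient. For large $k$, the element $((\theta t)^k,t^{-2k},(\theta t)^k)$ of $K$ conjugates any given finite subset of $P_0^3$ into $H'$. By Lemma \ref{coam}, $H'$ is co-amenable in $G$.

Since $K$ projects onto each factor, the first and third projections of the core of $H'$ in $G$ are normal subgroups of $P$ contained in $P_+$. They are therefore trivial. The core is invariant under $\sigma$, so its second projection is trivial too. \qed

\subsection{Proof of Proposition \ref{KnotinA}}

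Let $M_0<M$ be the direct sum of the two augmentation ideals. It is non-zero and $\Lambda$-invariant, so
\begin{equation}\label{scale}
p\,(2^{-k}M_0)\,p^{-1}=2^{\chi(p)-k}M_0\qquad\text{for all }p\in P,\ k\in\Z .
\end{equation}
Write $a=(1,0)$ and $b=(0,1)$ as before. The subgroup of $P$ generated by $\Delta$ and its conjugates by $2^{-k}a$ and $2^{-k}b$ contains $2^{-k}(1-s,0)$ and $2^{-k}(0,1-s)$ for all $s\in S$. Hence it contains $2^{-k}M_0$. These three copies of $S$ lie in $\ker\chi$. Placing them in each of the three factors, we see that $(2^{-k}M_0)^3$ lies in a subgroup of $K$ generated by nine copies of $S$.

Let $K$ act transitively and amenably on $X$, and fix $x\in X$. By Lemma \ref{fix}, for each $k\geq0$ the group $(2^{-k}M_0)^3$ fixes a point $(p_1,p_2,p_3)x$, where $(p_1,p_2,p_3)\in K$ depends on $k$. By \eqref{scale}, the stabilizer of $x$ contains
$$2^{-k-\chi(p_1)}M_0\times2^{-k-\chi(p_2)}M_0\times2^{-k-\chi(p_3)}M_0 .$$
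The three numbers $\chi(p_j)$ add up to zero, so one of them is non-negative. The stabilizer of $x$ thus contains the copy of $2^{-k}M_0$ in one of the three factors.

The same factor occurs for infinitely many $k$. Hence the stabilizer contains the copy of $\bigcup_k2^{-k}M_0$ in that factor. By \eqref{scale}, this is a non-trivial normal subgroup of $K$, and it acts trivially on $X$ by transitivity. \qed

\medskip

The three propositions give:

\begin{thm}\label{index}
The finitely presented group $G$ belongs to $\A$, and its subgroup $K$ of index two does not.
\end{thm}

\section{Applications}

The phenomenon of Theorem \ref{index} does not occur for lattices in $\PU(2,1)$. Corollary \ref{main} therefore extends to a whole commensurability class.

\begin{thm}\label{lattices}
Every lattice of $\PU(2,1)$ commensurable with $\PU(2,1;\Z[i])$ belongs to $\A$. So does every lattice of $\SU(2,1)$ whose image in $\PU(2,1)$ is of this kind.
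\end{thm}

\begin{proof}
By Theorem \ref{DM}, such a lattice of $\PU(2,1)$ contains with finite index a normal finite index subgroup $\Gamma_1$ of $\Gamma$. Non-trivial normal subgroups of $\Gamma_1$ have trivial centralizer, so any two of them intersect non-trivially. By Corollary \ref{main} and Lemma \ref{down}, we have $\Gamma_1\in\A$. Its finite index overgroups are then in $\A$ as well. A lattice of $\SU(2,1)$ has a torsion-free subgroup of finite index, which embeds in $\PU(2,1)$, and the second statement follows.
\end{proof}

For braid groups, the fibrations of Fadell and Neuwirth \cite{FN} replace the CAT(0) geometry of Section \ref{picard}.

\begin{thm}\label{braids}
The groups $PB_n$ and $B_n$ belong to $\A$ for all $n\geq2$.
\end{thm}

\begin{proof}
It suffices to treat $PB_{n+1}$ for $n\geq1$. This is the fundamental group of the space of $n$ distinct ordered points in $\C^*$. Taking logarithms, we get the regular covering
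$$U=\{w\in\C^n\mid w_j-w_k\notin\Z\text{ for }j<k\},$$
with group $\Z^n$. Let $C'$ be the convex cone $\{\mathrm{Re}\,w_1<\dots<\mathrm{Re}\,w_n\}$, and let $H''<\pi_1(U)$ be the image of $\pi_1(C'\cap U)$. Every compact subset of $\C^n$ lies in an integer translate of $C'$. As in Proposition \ref{Hcoam}, it follows that $H''$ is co-amenable in $PB_{n+1}$.

For $m\geq1$, let $U_m\supset U$ be the complement of the finitely many hyperplanes
$$w_j-w_k=l,\qquad j<k,\quad l\in\Z,\quad|l|\leq2^{n-k}m .$$
Some integer translate of $C'$ is contained in $U_m$, and it is contractible. So the core of $H''$ has trivial image in every $\pi_1(U_m)$. It remains to show that each $g\in\pi_1(U)\setminus\{1\}$ survives in some $\pi_1(U_m)$.

Let $U^k$ and $U_m^k$ be the projections of $U$ and $U_m$ to the first $k$ coordinates. The fibre of $U_m^k\to U_m^{k-1}$ is the plane minus the points $w_j+l$, with $j<k$ and $|l|\leq2^{n-k}m$. These points never collide, because $2\cdot2^{n-k}m\leq2^{n-j}m$ for $j<k$. So this map is a fibre bundle. By induction all the $U_m^k$ are aspherical, and the fibres are $\pi_1$-injective. The map $U^k\to U^{k-1}$ is also a fibre bundle, since it covers a Fadell--Neuwirth bundle.

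Choose $k$ minimal such that $g$ has non-trivial image in $\pi_1(U^k)$. This image is represented by an essential loop in a fibre of $U^k\to U^{k-1}$, and the loop lies in some disc. For large $m$, all the punctures in this disc are still punctures of the fibre of $U_m^k$. The loop then remains essential in that fibre, hence in $U_m^k$. Therefore $g$ is non-trivial in $\pi_1(U_m)$.
\end{proof}

\end{document}
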